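\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathcal N}
\newcommand{\gex}{G_{ex}}

\begin{document}
\title{A short proof of the Alon--Shikhelman theorem on $H$-free
subgraphs of dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setlength{\parskip}{1ex plus 0.5ex minus 0.2ex}

\maketitle

\begin{abstract}
Let $H$ be an edge critical graph with chromatic number $k>m\geq 2$. Alon
and Shikhelman proved that if $G$ is a large $n$-vertex graph with minimum
degree at least $(1-\epsilon)n$, where $\epsilon>0$ depends only on $k$ and
$m$, then all $H$-free subgraphs of $G$ with the largest number of copies
of $K_m$ are $(k-1)$-colorable. We give a short, self-contained proof with
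an explicit $\epsilon$. It maximizes the number of cliques minus a penalty
on the number of vertices, and then deletes one vertex and adds one vertex.

The same argument gives their theorem on balanced blow-ups of cliques.
\end{abstract}

\section{Introduction}

By Tur\'an's theorem \cite{T}, the $K_k$-free graphs with $n$ vertices and
the most edges are $(k-1)$-partite. Zykov \cite{Z} extended this from edges
to copies of $K_m$ with $m<k$. Simonovits \cite{S} showed that, when edges
are counted and $n$ is large, $K_k$ may be replaced by any $k$-chromatic
graph $H$ that is \emph{edge critical}, meaning that $\chi(H-e)<\chi(H)$
for some edge $e$. The common generalization of these two results was
obtained by Ma and Qiu \cite{MQ}, using the regularity lemma and the
stability theorem.

One may ask whether the conclusion survives when the $H$-free graph has to
lie inside a given graph $G$ of high minimum degree. For edges the answer
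is positive. This was shown for triangles in \cite{BSTT} and \cite{BKS},
and for all edge critical graphs by Alon, Shapira and Sudakov \cite{AShS}.
Alon and Shikhelman \cite{ASh2} settled the case of cliques, and their
theorem is the subject of this note.

We write $v(F)$ and $\delta(F)$ for the order and the minimum degree of a
graph $F$, and $\N(F,T)$ for the number of subgraphs of $F$ isomorphic to
$T$. As in \cite{ASh2}, $\mathcal G_{ex}(T,H)$ consists of those $H$-free
subgraphs $F$ of $G$ for which $\N(F,T)$ is largest. The graph $K_m(t)$ is
the complete $m$-partite graph with $t$ vertices in each class.

\begin{theorem}[\cite{ASh2}]\label{thm:cliques}
Given integers $k>m\geq 2$, put $r=k-1$ and
$\epsilon=\binom rm/(9r^{m+4})$. Let $H$ be edge critical with
$\chi(H)=k$. If $G$ has $n>n_0(H)$ vertices and
$\delta(G)\geq(1-\epsilon)n$, then all members of
$\mathcal G_{ex}(K_m,H)$ are $(k-1)$-colorable.
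\end{theorem}

\begin{theorem}[\cite{ASh2}]\label{thm:blowups}
Given integers $m\geq 2$ and $t\geq 1$, put
$\epsilon=1/(9m^4(t!\,m^t)^m)$. Let $H$ be edge critical with
$\chi(H)=m+1$. If $G$ has $n>n_0(H,t)$ vertices and
$\delta(G)\geq(1-\epsilon)n$, then all members of
$\mathcal G_{ex}(K_m(t),H)$ are $m$-colorable.
\end{theorem}

The values of $\epsilon$ are left unspecified in \cite{ASh2}. The proof of
Theorem \ref{thm:cliques} given there removes vertices of low degree one at
a time, sums the losses to show that the process stops within $n/2$ steps,
and then puts the vertices back in reverse order. It quotes three results:
the Andr\'asfai--Erd\H os--S\'os theorem \cite{AES}, a theorem of Erd\H os
and Simonovits \cite{ES} that extends it to edge critical graphs, and the
asymptotic formula of \cite{ASh1} for the maximum number of cliques in an
$H$-free graph.

The proof below has no such process and quotes nothing without proof. For a
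suitable constant $\lambda$ we maximize
\[
\N(F,K_m)-\lambda\,v(F)^m
\]
over \emph{all} $H$-free subgraphs $F$ of $G$, spanning or not. Since
deleting a vertex does not help, a maximizer is $(k-1)$-colorable. Since
adding a vertex does not help, a maximizer is spanning. But on spanning
subgraphs the penalty is constant, so every member of
$\mathcal G_{ex}(K_m,H)$ is itself a maximizer.

Passing to a subgraph of large minimum degree by an extremal choice is a
standard device, related to the progressive induction of \cite{S}. The
vertex we add is a clone of an old one, as in Zykov's symmetrization
\cite{Z} and in the reinsertion step of \cite{ASh2}. What appears to be new
is the use of one extremal choice for both purposes. The other ingredient
is a half-page argument that replaces \cite{AES} and \cite{ES}.

Section 2 collects the tools. Theorem \ref{thm:cliques} is proved in
Section 3, Theorem \ref{thm:blowups} in Section 4, and Section 5 contains a
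few remarks.

\section{Preliminary results}

We begin with two textbook facts, and include their standard proofs. The
first is due to Erd\H os.

\begin{theorem}[\cite{E}]\label{thm:box}
Fix positive integers $r,h$ and a real $\gamma>0$. If $|V|=n$ is large,
then every set $E\subseteq V^r$ of size at least $\gamma n^r$ contains a
product $A_1\times\dots\times A_r$ with $|A_1|=\dots=|A_r|=h$.
\end{theorem}

\begin{proof}
We use induction on $r$, the case $r=1$ being clear. For $y\in V^{r-1}$ let
$d(y)$ be the number of $x$ with $(y,x)\in E$. By convexity,
$\sum_y\binom{d(y)}h\geq(\gamma/2)^hn^{r-1}\binom nh$ for large $n$. So
some $h$-set $A_r$ satisfies $\{y\}\times A_r\subseteq E$ for at least
$(\gamma/2)^hn^{r-1}$ tuples $y$. Apply the induction hypothesis to these
tuples.
\end{proof}

The second is a form of Zykov's bound that tolerates a few copies of $K_r$.
It is a special case of a theorem of Bollob\'as, and the proof uses the
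weights of Motzkin and Straus \cite{MS}; see also \cite[Chapter 5]{Zh}.

\begin{theorem}[\cite{B}]\label{thm:weights}
If $1\leq j<r$ and $F$ is a graph on $n$ vertices, then
\[
\frac{\N(F,K_j)}{n^j}-r^r\,\frac{\N(F,K_r)}{n^r}
\leq\binom{r-1}{j}\frac1{(r-1)^j}.
\]
\end{theorem}

\begin{proof}
Give the vertices weights $x_v\geq0$ with sum $1$, and weigh a clique by
the product of the weights of its vertices. Let $P$ be the total weight of
the $j$-cliques minus $r^r$ times that of the $r$-cliques. Equal weights
give the left-hand side, so it is enough to bound the maximum of $P$.

Take a maximum point with the fewest positive weights, and let $x_u,x_v>0$
with $u\neq v$. When weight is moved between $u$ and $v$, $P$ is a
polynomial in $x_u$ of degree at most two. The degree is exactly two, as
otherwise $x_u$ or $x_v$ could be made zero without decreasing $P$. Hence
$u$ and $v$ are adjacent, and the vertices of positive weight form a
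clique, say of size $q$. By symmetry our polynomial then has the form
$\alpha+\beta x_ux_v$ with $\beta\neq0$, and an interior maximum requires
$x_u=x_v$. Thus $P=\binom qjq^{-j}-r^r\binom qrq^{-r}$. Since
$\binom qiq^{-i}$ is nondecreasing in $q$, this is at most
$\binom{r-1}j(r-1)^{-j}$ if $q<r$, and at most $1-1=0$ if $q\geq r$.
\end{proof}

For the rest of the paper $H$ is a fixed edge critical graph with
$\chi(H)=r+1\geq3$, and
\[
\eta=\frac1{3r^4}.
\]
Asymptotic notation refers to $n\to\infty$ with $H$, $m$ and $t$ fixed, and
is uniform over all other graphs and their vertices. We write $N(v)$ for
the neighborhood of $v$. The next lemma is the only place where the
structure of $H$ is used.

\begin{lemma}\label{lem:few}
Let $F$ be an $H$-free graph on $n$ vertices.
\begin{enumerate}
\item For each vertex $v$, the set $N(v)$ spans $o(n^r)$ copies of $K_r$.
\item For each edge $uv$, there are $o(n^r)$ ordered $r$-cliques
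$(x_1,\dots,x_r)$ with $x_1,\dots,x_{r-1}\in N(u)\cap N(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If either part fails, Theorem \ref{thm:box} gives sets $A_1,\dots,A_r$ of
size $v(H)$, completely joined to one another and hence disjoint, and an
edge $uv$ with $A_1,\dots,A_{r-1}\subseteq N(u)\cap N(v)$. (In part 1 all
the $A_i$ lie in $N(v)$, and $u$ is any vertex of $A_r$.) Choose an edge
$ab$ of $H$ and a proper $r$-coloring of $H-ab$. As $\chi(H)>r$, the
vertices $a$ and $b$ have the same color, say $r$. Send $a,b$ to $u,v$, and
send the other vertices of each color $i$ injectively into
$A_i\setminus\{u,v\}$. This embeds $H$ in $F$, a contradiction.
\end{proof}

The following lemma is a weak form of the results of \cite{AES} and
\cite{ES}. Its first step, a greedy count of cliques over an edge with many
common neighbors, is also used by Allen \cite{A}.

\begin{lemma}\label{lem:color}
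For large $n$, every $H$-free graph $F$ on $n$ vertices with
$\delta(F)\geq(1-\frac1r-\eta)n$ is $r$-colorable.
\end{lemma}

\begin{proof}
Put $M(v)=V(F)\setminus N(v)$, so that $|M(v)|\leq(\frac1r+\eta)n$. Let
$\theta=1/(2r^3)$, and note that $(r+1)\eta\leq\theta<\frac1r-\theta$. Call
a set of vertices \emph{big} if its size is at least $(\frac1r-\theta)n$,
and call two sets \emph{almost disjoint} if they share at most $\theta n$
vertices. The common neighborhood of any $r-1$ or fewer vertices is big.
Moreover,
\begin{equation}\label{eq:pack}
\text{there are no $r+1$ big sets that are pairwise almost disjoint,}
\end{equation}
since their union would have size at least
$(r+1)(\frac1r-\theta)n-\binom{r+1}2\theta n
=\big(1+\frac1r-\binom{r+2}2\theta\big)n>n$.

Let $uv$ be an edge. Then
$|N(u)\cap N(v)|<(r-2)(\frac1r+\eta)n+\eta n$. Otherwise we could build a
clique greedily, choosing $x_1,\dots,x_{r-1}$ in $N(u)\cap N(v)$ and then
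$x_r$ in $V(F)$, with at least $\eta n$ options at each step, contrary to
part 2 of Lemma \ref{lem:few}. Taking complements,
$|M(u)\cup M(v)|>(\frac2r-(r-1)\eta)n$. By the upper bound on $|M(u)|$ and
$|M(v)|$, each of the two sets has more than $(\frac1r-r\eta)n$ elements,
and they share fewer than $(r+1)\eta n$. Thus
\begin{equation}\label{eq:edge}
\text{for every edge $uv$, the sets $M(u)$ and $M(v)$ are big and almost
disjoint.}
\end{equation}
By \eqref{eq:pack} and \eqref{eq:edge}, $F$ contains no $K_{r+1}$.

Choose a clique $q_1,\dots,q_r$ greedily, and let $V_i$ be the common
neighborhood of the $q_j$ with $j\neq i$. The sets $V_i$ are big, and they
are independent and pairwise disjoint because there is no $K_{r+1}$. If a
vertex $v$ has a neighbor $w\in V_i$, then $V_i\subseteq M(w)$, so by
\eqref{eq:edge} the set $M(v)$ is big and almost disjoint from $V_i$. By
\eqref{eq:pack} this cannot happen for all $i$. Hence each vertex $v$ has
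an index $i$ with $V_i\subseteq M(v)$, and we give $v$ the color $i$. If
$u$ and $v$ both have color $i$, then
$|M(u)\cap M(v)|\geq|V_i|>\theta n$, so they are not adjacent by
\eqref{eq:edge}.
\end{proof}

We need this with cliques in place of edges. The corollary below is
implicit in \cite{ASh2}, and more general statements of this kind are
proved by Chen and Liu \cite{CL}.

\begin{corollary}\label{cor:vertex}
Let $2\leq m\leq r$. If $F$ is an $H$-free graph on $n$ vertices that is
not $r$-colorable, then some vertex of $F$ lies in at most
$(1-\eta+o(1))\binom{r-1}{m-1}(n/r)^{m-1}$ copies of $K_m$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:color}, some vertex $v$ has degree at most
$d=\lfloor(1-\eta)\frac{r-1}rn\rfloor$. Add isolated vertices to $F[N(v)]$
until it has $d$ vertices. The resulting graph has $o(d^r)$ copies of
$K_r$, by part 1 of Lemma \ref{lem:few}. So by Theorem \ref{thm:weights} it
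has at most $(1+o(1))\binom{r-1}{m-1}(\frac d{r-1})^{m-1}$ copies of
$K_{m-1}$, and $\frac d{r-1}\leq(1-\eta)\frac nr$.
\end{proof}

\section{Maximizing the number of copies of a clique}

\begin{proof}[Proof of Theorem \ref{thm:cliques}]
Let $c=\binom rmr^{-m}$, so that $\epsilon=\eta c/3$ and
$mc=\binom{r-1}{m-1}r^{1-m}$. Put $\lambda=c-2\epsilon$, and note that
$\lambda>(1-\eta)c>0$. Let $F$ be any $H$-free subgraph of $G$, not
necessarily spanning, that maximizes
\[
\Phi(F)=\N(F,K_m)-\lambda\,v(F)^m,
\]
and write $s=v(F)$.

\emph{$F$ is large.} A complete $r$-partite graph on $V(G)$ with nearly
equal classes has $(c+o(1))n^m$ copies of $K_m$. Intersect it with $G$. At
most $\epsilon n^2/2$ edges are lost, each lying in at most $n^{m-2}$
copies, so we obtain an $H$-free subgraph of $G$ with at least
$(c-\epsilon)n^m$ copies. Therefore
\begin{equation}\label{eq:phi}
\Phi(F)\geq\epsilon n^m .
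\end{equation}
In particular $s^m\geq\N(F,K_m)\geq\epsilon n^m$, so $s\to\infty$.

\emph{$F$ is $r$-colorable.} Deleting a vertex does not increase $\Phi$, so
every vertex of $F$ lies in at least
$\lambda(s^m-(s-1)^m)=(\lambda+o(1))ms^{m-1}$ copies of $K_m$. If $F$ were
not $r$-colorable, Corollary \ref{cor:vertex} would give a vertex in at
most $(1-\eta+o(1))c\,ms^{m-1}$ copies. This is impossible, as
$\lambda>(1-\eta)c$.

\emph{$F$ is spanning.} Suppose that $v\in V(G)\setminus V(F)$. By
averaging and \eqref{eq:phi}, some vertex $w$ of $F$ lies in at least
\[
\frac ms\,\N(F,K_m)\geq\frac ms(\lambda s^m+\epsilon n^m)
\geq\lambda ms^{m-1}+m\epsilon n^{m-1}
\]
copies of $K_m$. Form $F'\subseteq G$ by adding $v$ to $F$ and joining it
to $N_F(w)\cap N_G(v)$. Giving $v$ the color of $w$ shows that $F'$ is
$r$-colorable, and hence $H$-free. Replacing $w$ by $v$ turns a copy
through $w$ into a new copy, unless one of its other vertices is among the
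at most $\epsilon n$ non-neighbors of $v$ in $G$. There are at most
$\epsilon n\cdot n^{m-2}$ such exceptions, so
\begin{align*}
\Phi(F')-\Phi(F)
&\geq\lambda ms^{m-1}+(m-1)\epsilon n^{m-1}-\lambda\big((s+1)^m-s^m\big)\\
&=(m-1)\epsilon n^{m-1}-O(n^{m-2})>0,
\end{align*}
a contradiction.

Now let $\gex\in\mathcal G_{ex}(K_m,H)$. Then
$\N(\gex,K_m)\geq\N(F,K_m)$ and $v(\gex)\leq n=v(F)$. So $\gex$ also
maximizes $\Phi$, and we have shown that every maximizer is $r$-colorable.
\end{proof}

\section{Maximizing the number of copies of a blow-up}

In this section $r=m$, $p=mt$ and $c=(t!\,m^t)^{-m}$. We may assume that
$t\geq2$, since $t=1$ is covered by Theorem \ref{thm:cliques}. The only new
point is that a vertex in few cliques is also in few blow-ups.

\begin{lemma}\label{lem:blow}
Let $F$ be an $H$-free graph on $n$ vertices. A vertex $v$ that lies in
$\rho(n/m)^{m-1}$ copies of $K_m$ lies in at most $(\rho+o(1))c\,pn^{p-1}$
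copies of $K_m(t)$.
\end{lemma}

\begin{proof}
Discard the copies of $K_m(t)$ through $v$ whose vertex set includes an
$m$-clique of $F[N(v)]$. By part 1 of Lemma \ref{lem:few} there are
$o(n^{p-1})$ of them. Each remaining copy contains $t^{m-1}$ cliques
$Q=\{x_1,\dots,x_m\}$ through $v$ with one vertex in each class.

Fix an $m$-clique $Q$ through $v$, and let $U_i$ be the set of vertices
whose only non-neighbor in $Q$ is $x_i$. The sets $U_i$ are disjoint. If
$Q$ arises from a remaining copy, then the class of $x_i$ in that copy lies
in $U_i$, because a vertex adjacent to all of $Q$ would form an $m$-clique
in $N(v)$ together with $Q\setminus\{v\}$. By the AM--GM inequality, $Q$
therefore arises from at most
$\prod_i\binom{|U_i|}{t-1}\leq(n/m)^{m(t-1)}/((t-1)!)^m$ remaining copies.
Hence the number of remaining copies is at most
\[
\frac{\rho(n/m)^{m-1}}{t^{m-1}}\cdot\frac{(n/m)^{m(t-1)}}{((t-1)!)^m}
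=\rho c\,pn^{p-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowups}]
Again $\epsilon=\eta c/3$, and we put $\lambda=c-2\epsilon$ and
$\Phi(F)=\N(F,K_m(t))-\lambda v(F)^p$. The proof in Section 3 uses only the
following three properties of the counted graph, and $K_m(t)$ has them with
$p$ in place of $m$.
\begin{enumerate}
\item The complete $r$-partite graph on $n$ vertices with nearly equal
classes has $(c+o(1))n^p$ copies, and a graph on $s$ vertices has at most
$s^p$.
\item In an $r$-colorable graph on at most $n$ vertices, two given vertices
lie in at most $n^{p-2}$ copies. Indeed, a proper $m$-coloring determines
the classes of a copy of $K_m(t)$ from its vertex set.
\item An $H$-free graph on $s$ vertices that is not $r$-colorable has a
vertex in at most $(1-\eta+o(1))c\,ps^{p-1}$ copies. This follows from
Corollary \ref{cor:vertex} and Lemma \ref{lem:blow}.
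\end{enumerate}
So that proof applies word for word, with $K_m(t)$ for $K_m$ and $p$ for
$m$.
\end{proof}

\section{Concluding remarks and open problems}

\begin{itemize}
\item The order of the steps in Section 3 matters. Cloning a vertex of an
$H$-free graph can create a copy of $H$, and it is safe here only because
the maximizer is already known to be $r$-colorable. The size of $H$ affects
nothing but the error terms, which is why $\epsilon$ does not depend on it.

\item A reader willing to quote \cite{AES} and \cite{ES}, as is done in
\cite{ASh2}, can skip Lemma \ref{lem:color} and part 2 of Lemma
\ref{lem:few}. One may then take for $\eta$ any positive constant below
$1/(r(3r-1))$, which improves $\epsilon$.

\item The argument does not approach the best possible $\epsilon$. For
$m=2$ and $H=K_3$, the right minimum degree was conjectured in \cite{BKS}
to be $(3/4+o(1))n$. It would be interesting to determine how the best
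$\epsilon$ in Theorem \ref{thm:cliques} depends on $k$ and $m$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{A} P. Allen, Dense $H$-free graphs are almost
$(\chi(H)-1)$-partite, Electron. J. Combin. 17, R21, (2010).

\bibitem{AShS} N. Alon, A. Shapira and B. Sudakov, Additive approximation
for edge-deletion problems, Ann. of Math. 170, 371--411, (2009).

\bibitem{ASh1} N. Alon and C. Shikhelman, Many $T$ copies in $H$-free
graphs, J. Combin. Theory Ser. B 121, 146--172, (2016).

\bibitem{ASh2} N. Alon and C. Shikhelman, $H$-free subgraphs of dense
graphs maximizing the number of cliques and their blow-ups,
arXiv:1706.05642, (2017).

\bibitem{AES} B. Andr\'asfai, P. Erd\H os and V. T. S\'os, On the
connection between chromatic number, maximal clique and minimal degree of a
graph, Discrete Math. 8, 205--218, (1974).

\bibitem{BKS} J. Balogh, P. Keevash and B. Sudakov, On the minimal degree
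implying equality of the largest triangle-free and bipartite subgraphs,
J. Combin. Theory Ser. B 96, 919--932, (2006).

\bibitem{B} B. Bollob\'as, On complete subgraphs of different orders,
Math. Proc. Cambridge Philos. Soc. 79, 19--24, (1976).

\bibitem{BSTT} A. Bondy, J. Shen, S. Thomass\'e and C. Thomassen, Density
conditions for triangles in multipartite graphs, Combinatorica 26,
121--131, (2006).

\bibitem{CL} W. Chen and X. Liu, Strong stability from vertex-extendability
and applications in generalized Tur\'an problems, arXiv:2406.05748, (2024).

\bibitem{E} P. Erd\H os, On extremal problems of graphs and generalized
graphs, Israel J. Math. 2, 183--190, (1964).

\bibitem{ES} P. Erd\H os and M. Simonovits, On a valence problem in
extremal graph theory, Discrete Math. 5, 323--334, (1973).

\bibitem{MQ} J. Ma and Y. Qiu, Some sharp results on the generalized
Tur\'an numbers, European J. Combin. 84, 103026, (2020).

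\bibitem{MS} T. S. Motzkin and E. G. Straus, Maxima for graphs and a new
proof of a theorem of Tur\'an, Canad. J. Math. 17, 533--540, (1965).

\bibitem{S} M. Simonovits, A method for solving extremal problems in graph
theory, stability problems, Theory of Graphs (Proc. Colloq., Tihany, 1966),
Academic Press, 279--319, (1968).

\bibitem{T} P. Tur\'an, On an extremal problem in graph theory, Mat. Fiz.
Lapok 48, 436--452, (1941).

\bibitem{Zh} Y. Zhao, Graph Theory and Additive Combinatorics, Cambridge
University Press, (2023).

\bibitem{Z} A. A. Zykov, On some properties of linear complexes, Mat.
Sbornik 24(66), 163--188, (1949).

\end{thebibliography}
\end{document}
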